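\documentclass[reqno,10pt]{amsart}

\usepackage[a4paper,left=35mm,right=35mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\essinf}{\operatorname{essinf}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Tt}{{\mathbb{T}}}
\newcommand{\RR}{{\mathbb{R}}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Mean-Field Games with Matched Constraints]{Solving Monotone Mean-Field Games with Matched Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
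We give one short proof of the three existence theorems of Ferreira, Gomes, and \"U\c{c}er for stationary first-order monotone mean-field games, under the same hypotheses and in the same spaces. Neither the operator nor the Hamiltonian is regularized. We solve the variational inequality of the game under pointwise bounds on the unknowns, matching the bound on the gradient to the bound on the density. This choice makes the a priori estimate immediate and yields weak solutions under minimal growth. For Hamiltonians with power growth or singular congestion, two explicit variations then show that every weak solution in the natural space is a strong solution.
\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs) describe the equilibria of large populations of competing agents. They originate in the work of Lasry and Lions \cite{ll1,ll2} and of Huang, Caines, and Malham\'e \cite{HCM}. In a stationary first-order game, a Hamilton--Jacobi equation for the value function is coupled with a transport equation for the density of the agents.

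When such a system is the optimality condition of a convex problem, it can be solved by duality \cite{CG}. Otherwise, one can use the monotonicity condition of Lasry and Lions, which makes the system a monotone operator equation. Ferreira and Gomes \cite{FG} obtained weak solutions in this way, by a high-order regularization and Minty's method \cite{Minty}; see also \cite{FGT1,FGT2}. Ferreira, Gomes, and \"U\c{c}er \cite{FGU} then worked in Banach spaces fitted to the Hamiltonian. They obtained strong solutions for power growth and for congestion, and weak solutions under minimal growth.

The operator is not coercive, so all three proofs in \cite{FGU} add a $p$-Laplacian to it. The congestion case also uses a special non-closed domain, an extension of the Debrunner--Flor theorem, and implicitly defined test densities. The minimal-growth case uses an infimal convolution of the Hamiltonian, whose regularity, monotonicity, and growth must all be established. Later work also relies on a perturbation of the operator: see the exposition \cite{Ism}, the study of mixed boundary conditions \cite{AG}, and the time-dependent theory \cite{GU}. Here, we prove the three theorems of \cite{FGU} without any of these constructions. They concern the following problem on the torus $\Tt^d$.

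\begin{problem}\label{prob}
For $H\colon\Tt^d\times\RR^d\times\RR^+\to\RR$ and $V\colon\Tt^d\to\RR$, find $m\geq0$ and $u$ such that
\begin{equation}\label{smfg}
\begin{cases}
-u-H(x,Du,m)+V(x)=0,\\
m-\div\big(mD_pH(x,Du,m)\big)-1=0
\end{cases}
\qquad\text{in }\Tt^d.
\end{equation}
\end{problem}

We denote the flux by
\[
J(x,p,m):=mD_pH(x,p,m).
\]
At $m=0$, both $H$ and $J$ are understood as limits; see Subsection~\ref{subs:assumptions}. The two notions of solution are those of \cite{FGU}.

\begin{definition}[Strong solution]\label{def:strong}
A pair $(m,u)\in L^1(\Tt^d)\times W^{1,1}(\Tt^d)$ with $m\geq0$ and $J(x,Du,m)\in L^1(\Tt^d;\RR^d)$ is a \emph{strong solution} if
\begin{equation}\label{eq:HJ}
u+H(x,Du,m)-V\leq0\ \text{ a.e.\ in }\Tt^d,\quad\text{with equality a.e.\ in }\{m>0\},
\end{equation}
and
\begin{equation}\label{eq:transport}
\int_{\Tt^d}\big[(m-1)\varphi+J(x,Du,m)\cdot D\varphi\big]\,dx=0\quad\text{for all }\varphi\in C^\infty(\Tt^d).
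\end{equation}
\end{definition}

\begin{definition}[Weak solution]\label{def:weak}
Let $\mathcal T$ be the set of $(\mu,\upsilon)\in L^\infty(\Tt^d)\times W^{1,\infty}(\Tt^d)$ with $\essinf\mu>0$. A pair $(m,u)\in L^1(\Tt^d)\times W^{1,1}(\Tt^d)$ with $m\geq0$ is a \emph{weak solution} if, for all $(\mu,\upsilon)\in\mathcal T$,
\begin{equation}\label{eq:weak}
\begin{aligned}
I(\mu,\upsilon):=\int_{\Tt^d}\Big[&\big(V-\upsilon-H(x,D\upsilon,\mu)\big)(\mu-m)\\
&+J(x,D\upsilon,\mu)\cdot(D\upsilon-Du)+(\mu-1)(\upsilon-u)\Big]\,dx\geq0.
\end{aligned}
\end{equation}
\end{definition}

The assumptions on $H$, also those of \cite{FGU}, are listed in Subsection~\ref{subs:assumptions}. They involve exponents $\alpha>1$ and $\beta>0$, in terms of which we set
\begin{equation}\label{eq:exponents}
\bar\beta=\beta+1,\qquad \bar\gamma=\alpha\frac{\beta+1}{\beta},\qquad X=L^{\bar\beta}(\Tt^d)\times W^{1,\bar\gamma}(\Tt^d).
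\end{equation}
We begin with the most general case, \cite[Theorem~1.6]{FGU}.

\begin{theorem}\label{thm:weak}
Let $H$ satisfy Assumptions~\ref{a:mono} and~\ref{a:weak}, and let $V\in L^{\bar\beta'}(\Tt^d)$. Then Problem~\ref{prob} has a weak solution $(m,u)\in X$.
\end{theorem}

From it we deduce \cite[Theorems~1.4 and~1.5]{FGU}, with an additional conclusion.

\begin{theorem}\label{thm:strong}
Let $H$ satisfy Assumption~\ref{a:mono} and either Assumption~\ref{a:power} or Assumption~\ref{a:cong}, and let $V\in L^{\bar\beta'}(\Tt^d)$. Then Problem~\ref{prob} has a strong solution $(m,u)\in X$. Moreover, every weak solution in $X$ is a strong solution.
\end{theorem}

For instance, Theorem~\ref{thm:weak} applies to $H=e^{|p|^2}-m$, and Theorem~\ref{thm:strong} applies to $H=|p|^\alpha-m^\beta$ and to $H=|p|^2/\sqrt m-m$.

The simplification comes from two observations.
\begin{itemize}
\item \textbf{Matched constraints.} We solve the variational inequality of \eqref{smfg} on a bounded set on which $1/n\leq m\leq n$ and $|Du|^\alpha\leq n^\beta$. On this set, coercivity is not needed, and the Hamiltonian is bounded. Where $m<n$, the solution satisfies the Hamilton--Jacobi inequality, which bounds $|Du|^\alpha$ by a multiple of $m^\beta+|u|+|V|+1$. Where $m=n$, that inequality may fail, but the constraint itself reads $|Du|^\alpha\leq m^\beta$. So the gradient estimate holds on the whole torus.
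\item \textbf{Test densities above $m/2$.} In the congestion case, $H$ may be singular at zero density, but $mH$ has polynomial growth. If $\mu\geq m/2$, then $|\mu-m|\leq\mu$, so \eqref{eq:weak} is controlled by $\mu|H|$. We may therefore test \eqref{eq:weak} with explicit perturbations of the solution itself.
\end{itemize}

The other ingredients are known. Solving a variational inequality among functions with bounded Lipschitz constant goes back to Hartman and Stampacchia \cite{HS}. The operator and the use of Minty's method come from \cite{FG,FGU}. Our estimate follows the order of \cite[Theorem~3.5]{FGU}: an energy bound for $m$, and then a pointwise bound for $Du$. In deriving the transport equation, we discard the Hamiltonian by means of its lower bound, as in \cite[Lemma~4.4]{FGU}. Gomes and \"U\c{c}er \cite{GU} pass from weak to strong solutions by enlarging the class of test functions, for time-dependent games with power growth and under further structural conditions. They point out that \cite{FGU} has no such statement in the stationary case; Theorem~\ref{thm:strong} supplies one. We use no result of these MFG papers. Beyond basic facts on Lebesgue and Sobolev spaces, we quote only the classical Theorem~\ref{thm:BHS}.

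Section~\ref{sec:prel} contains the assumptions and their elementary consequences. We prove Theorem~\ref{thm:weak} in Section~\ref{sec:weak} and Theorem~\ref{thm:strong} in Section~\ref{sec:strong}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

We write $\RR^+=(0,\infty)$, $\RR^+_0=[0,\infty)$, and $g^\pm=\max\{\pm g,0\}$. The torus has measure one, $\|\cdot\|_q$ is the norm of $L^q(\Tt^d)$, and $q'$ is the conjugate exponent of $q$. By \eqref{eq:exponents},
\[
\beta\bar\beta'=\bar\beta\qquad\text{and}\qquad\bar\beta'<\alpha\bar\beta'=\bar\gamma.
\]
The letter $C$ stands for positive constants that depend only on the data and may vary from line to line.

\subsection{Assumptions}\label{subs:assumptions}

All pointwise conditions on $H$ are required for a.e.\ $x\in\Tt^d$, all momenta in $\RR^d$, and all densities in $\RR^+$. The first assumption is always in force.

\begin{assumption}[Monotonicity]\label{a:mono}
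$H$ is measurable, $H(x,\cdot,\cdot)$ and $D_pH(x,\cdot,\cdot)$ are continuous on $\RR^d\times\RR^+$, and
\begin{equation}\label{eq:mono}
\begin{aligned}
&\big(H(x,p_2,m_2)-H(x,p_1,m_1)\big)(m_1-m_2)\\
&\qquad+\big(J(x,p_1,m_1)-J(x,p_2,m_2)\big)\cdot(p_1-p_2)\geq0.
\end{aligned}
\end{equation}
\end{assumption}

The cases $m_1=m_2$ and $p_1=p_2$ of \eqref{eq:mono} show that $H$ is convex in $p$ and nonincreasing in $m$. In particular, we can define
\begin{equation}\label{eq:Hat0}
H(x,p,0):=\lim_{m\to0^+}H(x,p,m)\in\RR\cup\{+\infty\}.
\end{equation}

Each of the three growth assumptions asks for constants $C>0$, $\alpha>1$, and $\beta>0$ for which the listed bounds hold. Two bounds occur repeatedly:
\begin{align}
H(x,0,m)&\leq-\frac1Cm^\beta+C,\label{eq:upper}\\
H(x,p,m)&\geq\frac1C|p|^\alpha-C(m^\beta+1).\label{eq:lower}
\end{align}

\begin{assumption}[Power growth]\label{a:power}
The bounds \eqref{eq:upper} and \eqref{eq:lower} hold, and
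\begin{equation}\label{eq:DpH.power}
|D_pH(x,p,m)|\leq C\big(|p|^{\alpha-1}+m^{\beta-\frac\beta\alpha}+1\big).
\end{equation}
\end{assumption}

\begin{assumption}[Congestion]\label{a:cong}
The bound \eqref{eq:upper} holds, $J(x,\cdot,\cdot)$ extends continuously to $\RR^d\times\RR^+_0$, and, for some $\tau\in[0,1]$,
\begin{align}
|D_pH(x,p,m)|&\leq C\Big(\frac1m+\frac1{m^\tau}\Big)|p|^{\alpha(1+\frac\tau\beta)-1}+C\Big(m^{\beta-\frac\beta\alpha}+\frac1m\Big),\label{eq:DpH.cong}\\
H(x,p,m)&\geq\frac1C\,\frac{|p|^{\alpha(1+\frac\tau\beta)}}{m^\tau+1}-C(m^\beta+1).\label{eq:lower.cong}
\end{align}
\end{assumption}

\begin{assumption}[Minimal growth]\label{a:weak}
The bounds \eqref{eq:upper} and \eqref{eq:lower} hold, and $|D_pH(x,p,m)|\leq f(p,m)$ for a continuous function $f\colon\RR^d\times\RR^+\to\RR$.
\end{assumption}

\subsection{Estimates on the Hamiltonian}\label{subs:estimates}

By convexity, $H(x,p,m)\leq H(x,0,m)+D_pH(x,p,m)\cdot p$. Under Assumption~\ref{a:weak}, we therefore have
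\begin{equation}\label{eq:twosided}
-C(m^\beta+1)\leq H(x,p,m)\leq D_pH(x,p,m)\cdot p-\frac1Cm^\beta+C.
\end{equation}
Since $|D_pH|\leq f$, it follows that $H$ and $J$ are \emph{locally bounded}: they are bounded, uniformly in $x$, when $(p,m)$ ranges over a compact subset of $\RR^d\times\RR^+$.

The next lemma is needed only for Theorem~\ref{thm:strong}; compare \cite[Remark~2.8 and Lemma~2.13]{FGU}.

\begin{lemma}\label{lem:growth}
Assumption~\ref{a:power} implies Assumption~\ref{a:cong}, which implies Assumption~\ref{a:weak}, with the same $\alpha$ and $\beta$. Under Assumptions~\ref{a:mono} and~\ref{a:cong},
\begin{equation}\label{eq:growth}
|J(x,p,m)|^{\bar\gamma'}+m|H(x,p,m)|\leq C\big(1+|p|^{\bar\gamma}+m^{\bar\beta}\big).
\end{equation}
\end{lemma}

\begin{proof}
Under \eqref{eq:DpH.power}, setting $J(x,p,0)=0$ extends $J$ continuously. Since $1\leq m^{\beta-\beta/\alpha}+1/m$, Assumption~\ref{a:power} gives Assumption~\ref{a:cong} with $\tau=0$.

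Now let Assumption~\ref{a:cong} hold. We take for $f$ the right-hand side of \eqref{eq:DpH.cong}. The bound \eqref{eq:lower} follows from \eqref{eq:lower.cong} and
\[
\frac{|p|^{\alpha(1+\frac\tau\beta)}}{m^\tau+1}\geq\frac12\big(|p|^\alpha-m^\beta-1\big).
\]
This inequality holds because $|p|^{\alpha\tau/\beta}\geq\max\{m^\tau,1\}$ whenever its right-hand side is positive.

Finally, let $s=1+|p|+m^{\beta/\alpha}$, so that $s^{\bar\gamma}\leq C(1+|p|^{\bar\gamma}+m^{\bar\beta})$. We multiply \eqref{eq:DpH.cong} by $m$ and use $|p|\leq s$, $m\leq s^{\alpha/\beta}$, and
\[
\frac\alpha\beta(1-\tau)+\alpha\Big(1+\frac\tau\beta\Big)-1=\frac\alpha\beta\Big(\beta+1-\frac\beta\alpha\Big)=\bar\gamma-1.
\]
This gives $|J|\leq Cs^{\bar\gamma-1}$. Multiplying \eqref{eq:twosided} by $m$ then gives $m|H|\leq Cs^{\bar\gamma}$.
\end{proof}

\subsection{Monotone Operator Theory}

We use the basic existence theorem for variational inequalities on bounded sets, due to Browder \cite{Browder} and to Hartman and Stampacchia \cite{HS}. It can be found in \cite[Chapter~III, Section~1]{KS}, under a weaker continuity hypothesis.

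\begin{theorem}\label{thm:BHS}
Let $\mathcal K$ be a nonempty, closed, bounded, convex subset of a reflexive Banach space $X$. Let $A\colon\mathcal K\to X'$ be continuous and monotone, the latter meaning that $\langle A[w]-A[z],w-z\rangle\geq0$ for all $w,z\in\mathcal K$. Then there is $z\in\mathcal K$ such that $\langle A[z],w-z\rangle\geq0$ for all $w\in\mathcal K$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:weak}}\label{sec:weak}

In this section, the hypotheses of Theorem~\ref{thm:weak} hold. For $(m,u)\in\mathcal T$ and $(\eta,\nu)\in X$, let
\[
\langle A[m,u],(\eta,\nu)\rangle:=\int_{\Tt^d}\Big[\big(V-u-H(x,Du,m)\big)\eta+J(x,Du,m)\cdot D\nu+(m-1)\nu\Big]\,dx.
\]
Because $H$ and $J$ are locally bounded and $V\in L^{\bar\beta'}(\Tt^d)$, this defines an operator $A\colon\mathcal T\to X'$. Its domain $\mathcal T$ is the increasing union of the sets
\[
\mathcal K_n:=\Big\{(m,u)\in X\colon\ \frac1n\leq m\leq n,\quad|u|\leq n,\quad|Du|^\alpha\leq n^\beta\quad\text{a.e.}\Big\},\qquad n\geq2.
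\]

\begin{proposition}[Existence of a constrained solution]\label{prop:exist}
For each $n\geq2$, there is $(m_n,u_n)\in\mathcal K_n$ such that
\begin{equation}\label{eq:VI}
\langle A[m_n,u_n],(\mu-m_n,\upsilon-u_n)\rangle\geq0\quad\text{for all }(\mu,\upsilon)\in\mathcal K_n.
\end{equation}
\end{proposition}

\begin{proof}
The set $\mathcal K_n$ is nonempty, closed, bounded, and convex in the reflexive space $X$. On $\mathcal K_n$, the functions $H(x,Du,m)$ and $J(x,Du,m)$ are uniformly bounded, so $A$ is continuous there by dominated convergence. In $\langle A[m,u]-A[\mu,\upsilon],(m-\mu,u-\upsilon)\rangle$, the two terms $\pm(m-\mu)(u-\upsilon)$ cancel, and the remaining integrand is nonnegative by \eqref{eq:mono}. Thus, $A$ is monotone, and Theorem~\ref{thm:BHS} applies.
\end{proof}

\begin{proposition}[Uniform estimates]\label{prop:bound}
The sequence $(m_n,u_n)$ is bounded in $X$.
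\end{proposition}

\begin{proof}
We write $(m,u)$ for $(m_n,u_n)$ and evaluate $H$ and $D_pH$ at $(x,Du,m)$. No constant below depends on $n$.

\medskip
\noindent\textbf{Step 1:} The density and the mean of $u$.
Choose $c\in\{\frac12,\frac32\}$ so that $(c-1)\int u\,dx=\frac12|\int u\,dx|$. With $(\mu,\upsilon)=(c,0)\in\mathcal K_n$, inequality \eqref{eq:VI} reads
\[
\int_{\Tt^d}m\big(D_pH\cdot Du-H\big)\,dx+(c-1)\int_{\Tt^d}u\,dx\leq\int_{\Tt^d}\big[V(c-m)-cH\big]\,dx.
\]
We apply the upper bound in \eqref{eq:twosided} on the left and the lower bound on the right:
\[
\frac1C\int_{\Tt^d}m^{\beta+1}\,dx+\frac12\Big|\int_{\Tt^d}u\,dx\Big|\leq C\int_{\Tt^d}\big[(|V|+1)(m+1)+m^\beta\big]\,dx.
\]
Since $V\in L^{\bar\beta'}(\Tt^d)$, Young's inequality gives
\begin{equation}\label{eq:energy}
\|m\|_{\bar\beta}+\Big|\int_{\Tt^d}u\,dx\Big|\leq C.
\end{equation}
Hence, by the Poincar\'e--Wirtinger inequality,
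\begin{equation}\label{eq:poincare}
\|u\|_{\bar\beta'}\leq\|u\|_{\bar\gamma}\leq C\big(1+\|Du\|_{\bar\gamma}\big).
\end{equation}

\medskip
\noindent\textbf{Step 2:} The gradient.
Let $E=\{u+H>V\}$. In \eqref{eq:VI}, take $\upsilon=u$, and take $\mu=n$ on $E$ and $\mu=m$ elsewhere. Then
\[
\int_E(V-u-H)(n-m)\,dx\geq0.
\]
The first factor is negative and the second is nonnegative, so $m=n$ a.e.\ on $E$. By the definition of $\mathcal K_n$, we get $|Du|^\alpha\leq n^\beta=m^\beta$ a.e.\ on $E$. Outside $E$, we have $H\leq V-u$ and use \eqref{eq:lower}. In both cases,
\[
|Du|^\alpha\leq C\big(m^\beta+|u|+|V|+1\big).
\]
Taking $L^{\bar\beta'}$ norms and using \eqref{eq:energy} and \eqref{eq:poincare}, we find
\[
\|Du\|_{\bar\gamma}^\alpha\leq C\big(\|m\|_{\bar\beta}^\beta+\|u\|_{\bar\beta'}+\|V\|_{\bar\beta'}+1\big)\leq C\big(1+\|Du\|_{\bar\gamma}\big).
\]
As $\alpha>1$, this bounds $\|Du\|_{\bar\gamma}$, and then \eqref{eq:poincare} bounds $\|u\|_{\bar\gamma}$.
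\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Proposition~\ref{prop:bound}, a subsequence of $(m_n,u_n)$ converges weakly in $X$ to a pair $(m,u)$ with $m\geq0$. Fix $(\mu,\upsilon)\in\mathcal T$. For large $n$, this pair lies in $\mathcal K_n$, so monotonicity and \eqref{eq:VI} give
\[
\langle A[\mu,\upsilon],(\mu-m_n,\upsilon-u_n)\rangle\geq\langle A[m_n,u_n],(\mu-m_n,\upsilon-u_n)\rangle\geq0.
\]
Since $A[\mu,\upsilon]\in X'$, the left-hand side converges along the subsequence to $I(\mu,\upsilon)$. This proves \eqref{eq:weak}.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}

In this section, the hypotheses of Theorem~\ref{thm:strong} hold. By Lemma~\ref{lem:growth}, so do Assumptions~\ref{a:cong} and~\ref{a:weak} and the bound \eqref{eq:growth}. We first extend \eqref{eq:weak} to unbounded test pairs.

\begin{lemma}[Admissible test pairs]\label{lem:test}
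Let $(m,u)\in X$ be a weak solution, and let $(\mu,\upsilon)\in X$ satisfy $\mu\geq m/2$ and $\essinf\mu>0$. Then the integrand in \eqref{eq:weak} is integrable, and $I(\mu,\upsilon)\geq0$.
\end{lemma}

\begin{proof}
We have $|\mu-m|\leq\mu$. By \eqref{eq:growth}, Young's inequality, and $\bar\beta'<\bar\gamma$, the absolute value of the integrand is therefore at most
\[
C\big(1+|V|^{\bar\beta'}+\mu^{\bar\beta}+|u|^{\bar\gamma}+|Du|^{\bar\gamma}+|\upsilon|^{\bar\gamma}+|D\upsilon|^{\bar\gamma}\big).
\]
So the integrand is integrable and, by dominated convergence, $I(\mu,\cdot)$ is continuous on $W^{1,\bar\gamma}(\Tt^d)$. By density, we may assume that $\upsilon$ is smooth.

Let $c=\essinf\mu$ and $\mu_k=\min\{\mu,k\}$ for $k\geq c$. Then $(\mu_k,\upsilon)\in\mathcal T$, so $I(\mu_k,\upsilon)\geq0$. Since $c\leq\mu_k\leq\mu$, the bound \eqref{eq:lower} and the monotonicity of $H$ in the density give
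\[
-C(\mu^\beta+1)\leq H(x,D\upsilon,\mu_k)\leq H(x,D\upsilon,c)\in L^\infty(\Tt^d).
\]
Thus, $H(x,D\upsilon,\mu_k)$ is dominated by a fixed function in $L^{\bar\beta'}(\Tt^d)$. By \eqref{eq:growth}, $J(x,D\upsilon,\mu_k)$ is dominated by a fixed function in $L^{\bar\gamma'}(\Tt^d)$. Hence, $I(\mu_k,\upsilon)\to I(\mu,\upsilon)$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Theorem~\ref{thm:weak} provides a weak solution in $X$. It therefore suffices to show that an arbitrary weak solution $(m,u)\in X$ is strong. By continuity, the bound on $J$ in \eqref{eq:growth} also holds at zero density, so $J(x,Du,m)\in L^{\bar\gamma'}(\Tt^d;\RR^d)$.

\medskip
\noindent\textbf{Step 1:} The transport equation.
Let $\varphi\in C^\infty(\Tt^d)$ and $0<t\leq1$. Lemma~\ref{lem:test} gives $I(m+t^2,u+t\varphi)\geq0$. Dividing by $t$ and using \eqref{eq:lower}, we obtain
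\[
\begin{aligned}
&\int_{\Tt^d}\big[J(x,Du+tD\varphi,m+t^2)\cdot D\varphi+(m+t^2-1)\varphi\big]\,dx\\
&\qquad\geq t\int_{\Tt^d}\big[u+t\varphi+H(x,Du+tD\varphi,m+t^2)-V\big]\,dx\\
&\qquad\geq-t\int_{\Tt^d}\big[|u|+|\varphi|+|V|+C(m+1)^\beta\big]\,dx.
\end{aligned}
\]
As $t\to0$, the last line tends to $0$. The first line tends to the integral in \eqref{eq:transport}, by the continuity of $J(x,\cdot,\cdot)$ on $\RR^d\times\RR^+_0$, the bound \eqref{eq:growth}, and dominated convergence. That integral is thus nonnegative. Replacing $\varphi$ by $-\varphi$ proves \eqref{eq:transport}.

\medskip
\noindent\textbf{Step 2:} The Hamilton--Jacobi equation.
Let
\[
g:=V-u-H(x,Du,m),
\]
a measurable function with values in $[-\infty,\infty)$. By \eqref{eq:lower} and \eqref{eq:Hat0}, we have $g^+\leq|V|+|u|+C(m^\beta+1)\in L^{\bar\beta'}(\Tt^d)$, so $g^+$ and $mg^+$ are integrable. Fix $0<\delta<1$ and set
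\[
\eta:=\begin{cases}1&\text{on }\{g<0\},\\ \delta-m&\text{on }\{g\geq0\}.\end{cases}
\]
For $0<t\leq\frac12$, we have $m+t\eta\geq m/2+t\delta$. Lemma~\ref{lem:test} then gives
\[
0\leq\frac1t\,I(m+t\eta,u)=\int_{\Tt^d}\big(V-u-H(x,Du,m+t\eta)\big)\eta\,dx,
\]
with an integrable integrand. Because $H$ is nonincreasing in the density, this integrand is nondecreasing in $t$, whatever the sign of $\eta$. As $t\downarrow0$, it decreases to $g\eta$: by continuity where $m>0$, and by \eqref{eq:Hat0} where $m=0$, since $\eta>0$ there. Now $g\eta=(\delta-m)g^+-g^-$, so the monotone convergence theorem yields
\[
\int_{\Tt^d}\big(g^-+mg^+\big)\,dx\leq\delta\int_{\Tt^d}g^+\,dx.
\]
Letting $\delta\to0$, we conclude that $g\geq0$ and $mg=0$ a.e., which is \eqref{eq:HJ}.
\end{proof}

\end{document}
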